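\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Timelike Exchange Relations and Anomalous Dimensions in 4-dimensional conformal Quantum Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which part of Schroer's timelike braid structure is realized. In every Wightman theory in $d\geq3$ his exchange algebra is equivalent to the Huygens principle, so it excludes anomalous dimensions. One combination of the exchange relations does hold in every conformal theory, and under a continuity condition it is the only one. It forces the central phases of fields of arbitrary spin to generate a group which fills the spectrum of the center. We also prove, in averaged form, the predicted large spin anomalous dimension. For theories with a scalar field, a stress tensor and finitely many conserved currents it follows that the scale dimensions are dense modulo 1.
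\end{abstract}

\section{Introductory remarks}

It has been known since the 1970s that conformal fields with anomalous dimensions live on the covering of compactified Minkowski space \cite{LM}. Projectors $P_\alpha$ which diagonalize the center of the conformal group split such a field into components $F_{\alpha\beta}=P_\alpha FP_\beta$ \cite{SS}. In chiral theories these components obey an exchange algebra, whose braid group data determine the dimensions modulo integers \cite{FRS}. Schroer proposed \cite{S1,S2,S3} that the same mechanism operates in $d=4$ at timelike distances:
\begin{equation}
F_{\alpha\beta}(x)G_{\beta\gamma}(y)=\sum_{\beta'}R^{(\alpha,\gamma)}_{\beta\beta'}\,G_{\alpha\beta'}(y)F_{\beta'\gamma}(x),\qquad x>y. \label{E}
\end{equation}
Here $x>y$ means that $x$ lies in the open future cone of $y$. The evidence came from 2- and 3-point functions and from consistency checks, and the proposal was maintained in later work \cite{S4}. We know of no earlier proof or refutation. One restriction can be read off from the literature. Rehren's ``mixed group'' in \cite{S1} has the presentation of the unrestricted virtual braid group, in which the images of pure Artin braids commute \cite{BGM}. This still leaves room for anomalous phases.

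A different approach to anomalous dimensions is the lightcone bootstrap \cite{AM,FKPS,KZ}. It predicts that twists (dimension minus spin) add at large spin $\ell$, with a correction of order $\ell^{-\tau}$, where $\tau$ is the least exchanged twist. These predictions have been only partly proved (see \cite{PR} for the current status). For two identical scalars of dimension $\Delta$, Pal, Qiao and Rychkov \cite{PQR} showed that there are twists tending to $2\Delta$, and van Rees \cite{vR} showed that the spectrum at large spin and fixed twist becomes that of a generalized free field. These theorems allow the correction to vanish, and its size is left open in \cite{vR}.

The main claim of \cite{S1} turns out to be false whenever anomalous dimensions are present. We replace it by the following results.
\begin{enumerate}
\item For any spins, any $R$-matrices and any countable set of sectors, (\ref{E}) holds only if $F$ and $G$ (anti)commute at timelike distances. Conformal invariance is not needed for this (Theorem 1).
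\item In a conformal theory one combination of the relations (\ref{E}) survives. The combination is known; its uniqueness is new (Theorem 2).
\item The spectrum of the central generator is a group. This proves twist additivity modulo 2 for arbitrary, possibly distinct or fermionic, fields (Theorem 3).
\item The large spin correction predicted in \cite{FKPS,KZ} holds on average, with an error bound (Theorem 4). Together with item 3 this gives the density of dimensions modulo 1 (Corollary 2).
\end{enumerate}
Our main tool is to send a copy of a charge to infinity, as in the theory of statistics of Doplicher, Haag and Roberts \cite{DHR}. We do so along a light ray which ends up timelike to one operator and spacelike to another.

\section{The Timelike Exchange Structure}

We start from the Wightman axioms \cite{SW} in $d\geq3$, with a unique vacuum $\Omega$, an invariant domain $\mathcal D$ and normal Bose/Fermi commutation relations. The letters $F,G$ denote nonzero field components. A \textit{local} operator is a polynomial in fields smeared with compact support, and $\mathcal P(\mathcal O)$ is the algebra of those localized in $\mathcal O$. All operators $X,Y$ built from fields are taken even or odd. We put $\epsilon_{XY}=-1$ if both are odd and $\epsilon_{XY}=1$ otherwise, and ``commute'' always means $XY=\epsilon_{XY}YX$. By the Reeh--Schlieder theorem $\mathcal P(\mathcal O)\Omega$ is dense for open $\mathcal O$, and a local operator which annihilates $\Omega$ vanishes.

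Fix the null vector $n=(1,1,0,\dots,0)$. Put $u(x)=n\cdot x$ and $X_\lambda=U(\lambda n)XU(\lambda n)^{-1}$. For local operators we write $X>Y$ if $x>y$ for all points of their supports, and $X\prec Y$ if $u(x)<u(y)$ for all such points. Note that $X>Y$ implies $Y\prec X$. From $(x+\lambda n-y)^2=(x-y)^2+2\lambda(u(x)-u(y))$ we get, for large $\lambda$,
\begin{equation}
X\prec Y\ \Rightarrow\ X_\lambda\text{ is spacelike to }Y,\qquad\quad Y\prec X\ \Rightarrow\ X_\lambda>Y. \label{geo}
\end{equation}
Limits in this section are for $\lambda\to+\infty$. The first lemma is the known lightlike cluster property (cf.\ \cite{Mai,Dri}); we include its short proof.

\medskip\noindent\textbf{Lemma 1.} \textit{$U(\lambda n)$ converges weakly to the projector onto $\Omega$. If $X_\lambda$ and $X_\lambda^*$ commute with $Y$ for large $\lambda$, then}
\[
\|X_\lambda Y\Omega\|\to\|X\Omega\|\,\|Y\Omega\|,\qquad X_\lambda Y\Omega\to\langle\Omega,X\Omega\rangle\,Y\Omega\quad\text{\textit{weakly}}.
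\]

\noindent\textit{Proof.} Let $Q\geq0$ generate $U(\lambda n)$. By the spectrum condition, $\ker Q$ is the spectral subspace of the closed momentum ray through $n$. Since $d\geq3$, there are arbitrarily small rotations which move $n$. They map the subspace of the open ray to orthogonal subspaces, so that subspace is zero by strong continuity. Hence $\ker Q=\mathbb C\Omega$.

The boosts $V(s)$ in the $01$-plane rescale $Q$. If $E$ is the spectral measure of $Q$ and $N\subset(0,\infty)$ is a Lebesgue null set, Fubini's theorem gives $\int\|E(N)V(s)\Psi\|^2ds=0$. By continuity in $s$, $E(N)=0$. The Riemann--Lebesgue lemma now gives the first claim.

The norm limit follows from $\|X_\lambda Y\Omega\|^2=\langle Y^*Y\Omega,U(\lambda n)X^*X\Omega\rangle$. For $\Psi\in\mathcal D$ we have $\langle\Psi,X_\lambda Y\Omega\rangle=\epsilon_{XY}\langle Y^*\Psi,U(\lambda n)X\Omega\rangle$. This gives the weak limit, because the norms are bounded and $\langle\Omega,X\Omega\rangle=0$ for odd $X$. $\square$

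\medskip
We next isolate the one consequence of (\ref{E}) that we need. Let $\{P_\alpha\}$ be any countable family of orthogonal projectors with sum 1. As (\ref{E}) presupposes, fields and projectors act on a common domain. We assume that $F$ has a \textit{definite charge}: all vectors $F(f)\Omega$ lie in one sector $\gamma$. This is automatic for primary fields and central projectors.

Let $f,f'>g$, with $f$ spacelike to $f'$, and apply (\ref{E}) to $F(f')\Omega$. Each term on the right ends in $F(f)F(f')\Omega$, so it is multiplied by $\epsilon_{FF}$ when $f$ and $f'$ are interchanged. The left side must behave in the same way for every $\alpha$. Therefore $A=P_\beta$ satisfies
\begin{equation}
\langle F(f)^*\Phi,\,A\,G(g)F(f')\Omega\rangle=\epsilon_{FF}\,\langle F(f')^*\Phi,\,A\,G(g)F(f)\Omega\rangle,\qquad\Phi\in\mathcal D. \label{X}
\end{equation}
We call a bounded operator $A$ \textit{exchangeable} (for $F,G$) if (\ref{X}) holds for all such $f,f',g$. By the same argument, any relation $F(f)AG(g)=L_gF(f)$ for $f>g$, with $L_g$ linear and independent of $f$, makes $A$ exchangeable. It suffices that the relation holds on the vectors $F(f')\Omega$. If (\ref{E}) holds for all $\beta$, summing (\ref{X}) over $\beta$ shows that $A=1$ is exchangeable.

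\medskip\noindent\textbf{Lemma 2.} \textit{Let $A$ be exchangeable. Suppose there is a number $c$ such that $\|(A-c)G(g)F(f)_\lambda\Omega\|\to0$ whenever $G(g)\prec F(f)$. Then}
\begin{equation}
A\,G(g)F(f')\Omega=c\,\epsilon_{FG}\,F(f')G(g)\Omega\qquad\text{\textit{for all }}f'>g. \label{key}
\end{equation}

\noindent\textit{Proof.} Write $G=G(g)$ and $F'=F(f')$. There is a gap between the $u$-ranges of their supports. Choose $X=F(f)$ supported in this gap with $X\Omega\neq0$. Such an $f$ exists, since otherwise translations and a partition of unity would give $F=0$. By the Reeh--Schlieder theorem there is a local $K\prec G$, of the same parity as $F$, with $\kappa=\langle K\Omega,X\Omega\rangle\neq0$. Let $B\in\mathcal P(\mathcal O)$ for a fixed small region $\mathcal O$ with $X\prec B$. Thus
\[
K\prec G\prec X\prec F',B .
\]
By (\ref{geo}), for large $\lambda$ the operator $X_\lambda$ is in the future of $G$ and spacelike to $F'$ and $B$, while $K_\lambda$ is spacelike to $G$, $F'$ and $B$. We may therefore use (\ref{X}) with $X_\lambda$ in place of $F(f)$ and with $\Phi=K_\lambda B\Omega$.

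By Lemma 1 the left side is
\[
\langle(X^*K)_\lambda B\Omega,\,AGF'\Omega\rangle\ \to\ \kappa\,\langle B\Omega,\,AGF'\Omega\rangle .
\]
On the right side, commuting $K_\lambda$ with $F'^*$ cancels $\epsilon_{FF}$ and leaves $\langle K_\lambda F'^*B\Omega,\,AGX_\lambda\Omega\rangle$. The first vector is bounded by Lemma 1, so we may replace $A$ by $c$ in the limit. Commuting $K_\lambda$ with $G^*$ then gives
\[
c\,\epsilon_{FG}\,\langle G^*F'^*B\Omega,\,U(\lambda n)K^*X\Omega\rangle\ \to\ c\,\epsilon_{FG}\,\kappa\,\langle B\Omega,\,F'G\Omega\rangle .
\]
Since $\kappa\neq0$ and the vectors $B\Omega$ are total, (\ref{key}) follows. $\square$

\medskip\noindent\textbf{Theorem 1.} \textit{In a Wightman theory in $d\geq3$ the following are equivalent.}
\begin{itemize}
\item[(a)] \textit{Relation (\ref{E}) holds for some $R$ and some family $\{P_\alpha\}$ in which $F$ has a definite charge.}
\item[(b)] \textit{$F(f)G(g)=\epsilon_{FG}\,G(g)F(f)$ for all $f>g$ (Huygens principle).}
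\end{itemize}

\noindent\textit{Proof.} If (a) holds, Lemma 2 applies with $A=c=1$. The graded commutator is then a local operator which annihilates $\Omega$, so it vanishes. If (b) holds, take a single projector $P=1$ and $R=\epsilon_{FG}$. $\square$

\medskip
The proof uses neither the braid relations nor any finiteness of the fusion rules.\footnote{Pointlike localization is also inessential. It is enough to have a translation invariant family of local operators of one charge, all with the same $R$, which contains nonzero members of arbitrarily small support. This covers the operator version of (\ref{E}) in \cite{S1}.}

We now pass to a conformal theory in $d=4$, in the framework of L\"uscher and Mack \cite{LM}. The fields extend to the cylinder $\mathbb R\times S^3$, commute there at spacelike distances, and act on a conformally invariant domain $\mathcal D$. Let $H$ be the conformal Hamiltonian. Let $r=(-1,1)\in SU(2)\times SU(2)$ be a lift of the antipodal map of $S^3$. The central element
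\[
Z=e^{i\pi H}U(r)
\]
implements $(t,e)\mapsto(t+\pi,-e)$.\footnote{The generator used in \cite{S1} is $Z^2=e^{2\pi iH}$. Theorem 1 applies to the spectral projectors of either operator and to their refinements.} It has three properties.
\begin{itemize}
\item[(Z1)] $Z$ fixes $\Omega$, preserves $\mathcal D$, and commutes with the translations and the Bose/Fermi grading.
\item[(Z2)] If $X>Y$ are local, then $X$ commutes with $ZYZ^{-1}$.
\item[(Z3)] If $F$ is primary of type $(\Delta;j_1,j_2)$, then $ZF(f)\Omega=\zeta_FF(f)\Omega$ with $\zeta_F=e^{i\pi\Delta}(-1)^{2j_1}$.
\end{itemize}
Property (Z3) holds because these vectors span an irreducible lowest weight representation \cite{Mack}. For a symmetric traceless tensor of twist $\tau$ it reads $\zeta_F=e^{i\pi\tau}$.

To see (Z2), let $\theta$ be the distance on $S^3$. Minkowski space is the region $|t|+\theta(e,e_0)<\pi$. For two of its points with $(t,e)>(t',e')$, the triangle inequality gives $\theta(e,e')<t-t'<2\pi-\theta(e,e')$. Hence $|t-t'-\pi|<\theta(e,-e')$, so $(t,e)$ is spacelike to $(t'+\pi,-e')$. This fact is known; see \cite{S3} for its form on the vacuum and \cite{KSD} for a modern account.

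If $Z=\sum\zeta_\alpha P_\alpha$, then (Z2) reads in components
\begin{equation}
\sum_\beta\frac{\zeta_\beta}{\zeta_\gamma}\,F_{\alpha\beta}(x)G_{\beta\gamma}(y)=\epsilon_{FG}\sum_\beta\frac{\zeta_\alpha}{\zeta_\beta}\,G_{\alpha\beta}(y)F_{\beta\gamma}(x),\qquad x>y. \label{univ}
\end{equation}
This is one relation for each pair $(\alpha,\gamma)$, whereas (\ref{E}) demands one for each triple $(\alpha,\beta,\gamma)$. For primary fields, applying (Z2) to the vacuum gives
\begin{equation}
Z\,G(g)F(f)\Omega=\epsilon_{FG}\,\zeta_F\zeta_G\,F(f)G(g)\Omega,\qquad f>g. \label{vac}
\end{equation}
To show that (\ref{univ}) is the only surviving relation, we need to know that central phases multiply at large lightlike distance.

\medskip\noindent\textbf{Lemma 3.} \textit{Let $Y\prec X$ be local, let $\zeta_1,\zeta_2$ be phases, and put $\chi_\lambda=X_\lambda ZY\Omega$. Then $\|\chi_\lambda\|\to\|X\Omega\|\,\|Y\Omega\|$ and}
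\[
\limsup\|(Z-\zeta_1\zeta_2)\chi_\lambda\|\leq\|(Z-\zeta_1)X\Omega\|\,\|Y\Omega\|+\|X\Omega\|\,\|(Z-\zeta_2)Y\Omega\|.
\]

\noindent\textit{Proof.} Put $Y'=ZYZ^{-1}$ and $X'=Z^{-1}XZ$. By (\ref{geo}) and (Z2), for large $\lambda$ the operator $X_\lambda$ commutes with $Y'$, and $X'_\lambda$ commutes with $Y$. The same holds for their adjoints. Since $\chi_\lambda=X_\lambda Y'\Omega$, Lemma 1 gives the first claim.

Choose local $K$ and $B$, with the parities of $X$ and $Y$ respectively, such that $K\prec Y\prec X\prec B$. Since $Z^{-1}\chi_\lambda=X'_\lambda Y\Omega$,
\begin{align*}
(1-\zeta_1\zeta_2Z^{-1})\chi_\lambda={}&X_\lambda(Y'-\zeta_2B)\Omega+\zeta_2(X-K)_\lambda B\Omega\\
&+\zeta_2K_\lambda(B-Y)\Omega+\zeta_2(K-\zeta_1X')_\lambda Y\Omega .
\end{align*}
In each term the two factors commute for large $\lambda$. By Lemma 1 the sum of the four norms tends to
\begin{align*}
&\|X\Omega\|\,\|(ZY-\zeta_2B)\Omega\|+\|(X-K)\Omega\|\,\|B\Omega\|\\
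&\qquad+\|K\Omega\|\,\|(B-Y)\Omega\|+\|(K-\zeta_1Z^{-1}X)\Omega\|\,\|Y\Omega\| .
\end{align*}
By the Reeh--Schlieder theorem we can let $K\Omega\to X\Omega$ and $B\Omega\to Y\Omega$. This gives the second claim. $\square$

\medskip
Take in particular $X=F(f)$ and $Y=G(g)$ with $F,G$ primary, and put $\zeta=\zeta_F\zeta_G$. By (\ref{vac}), for large $\lambda$ the vector $\chi_\lambda$ is a phase times $Z\xi_\lambda$, where $\xi_\lambda=G(g)F(f)_\lambda\Omega$. Hence
\begin{equation}
\|\xi_\lambda\|\to\|F(f)\Omega\|\,\|G(g)\Omega\|,\qquad\|(Z-\zeta)\xi_\lambda\|\to0. \label{xi}
\end{equation}
Let $\mathcal H_{GF}$ be the closed span of all vectors $G(g)F(f)\Omega$. Let $E_\delta$ be the spectral projector of $Z$ for the points within distance $\delta$ of $\zeta$.

\medskip\noindent\textbf{Theorem 2.} \textit{Let $F,G$ be primary. Let $A$ be a bounded operator such that $\|(A-c)E_\delta\|\to0$ as $\delta\to0$, for some number $c$. Then $A$ is exchangeable if and only if}
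\[
A=c\,\bar\zeta\,Z\quad\text{\textit{on }}\mathcal H_{GF}.
\]

\noindent\textit{Proof.} By (Z2) and (Z3), $F(f)ZG(g)=\epsilon_{FG}\zeta_F\,ZG(g)Z^{-1}F(f)$ on the vectors $F(f')\Omega$. So $Z$ is exchangeable. Condition (\ref{X}) involves $A$ only on $\mathcal H_{GF}$, which proves sufficiency.

Conversely, let $A$ be exchangeable. We have
\[
\|(A-c)\xi_\lambda\|\leq\|(A-c)E_\delta\|\,\|\xi_\lambda\|+\delta^{-1}\|A-c\|\,\|(Z-\zeta)\xi_\lambda\| .
\]
By (\ref{xi}) the left side tends to zero, so Lemma 2 applies. Together with (\ref{vac}) it gives $A=c\bar\zeta Z$ on the vectors $G(g)F(f')\Omega$ with $f'>g$. These are total in $\mathcal H_{GF}$. Indeed, $\langle\Psi,G(y)F(x)\Omega\rangle$ is the boundary value of a function holomorphic in a tube, so it vanishes identically if it vanishes for $x>y$. $\square$

\medskip
The hypothesis covers every $A=a(Z)$ with $a$ bounded and continuous at the single point $\zeta$. Among such weightings of the intermediate sectors, only multiples of the one in (\ref{univ}) allow $F$ to be moved through $G$. The first consistency test in \cite{S3} weights the intermediate sectors by their central phases, which explains why it found no contradiction.

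The hypothesis also covers, with $c=0$, every projector $P_\beta$ on whose range $Z$ has a value $\zeta_\beta\neq\zeta$. So even a \textit{single row} $\beta$ of (\ref{E}) fails as soon as such a sector occurs in $\mathcal H_{GF}$.

\medskip\noindent\textbf{Corollary 1.} \textit{Let $F$ be primary of type $(\Delta;j_1,j_2)$ and of definite charge. If (\ref{E}) holds for $F$ and $G=F^*$, then $\Delta+j_1+j_2$ is an integer. If (\ref{E}) holds for all pairs from a $*$-invariant generating set of such fields, then $ZFZ^{-1}=\zeta_FF$ for each of them.}

\medskip\noindent\textit{Proof.} Theorem 2 with $A=1$ gives $Z=\zeta_F\zeta_{F^*}=e^{2\pi i(\Delta+j_1+j_2)}$ on $\mathcal H_{F^*F}$. This space is not orthogonal to $\Omega$, so the phase is 1.

For the second claim put $D=ZF(f)Z^{-1}-\zeta_FF(f)$. It annihilates $\Omega$. By (Z2) and Theorem 1 it commutes with $\mathcal P(\mathcal O)$ for $\mathcal O>\operatorname{supp}f$. So it vanishes on a dense set, and being closable it vanishes. $\square$

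\medskip
In the second case the fields already live on compactified Minkowski space. This is the globally conformal invariant situation of Nikolov and Todorov \cite{NT}, in which all Wightman functions are rational.

\section{The Spectrum of Anomalous Dimensions}

The surviving relation still constrains the dimensions. The following argument is modelled on the proof that the energy-momentum spectrum is additive \cite{Bo}.

\medskip\noindent\textbf{Theorem 3.} \textit{The spectrum of $Z$ is a closed subgroup of the circle, so it is either a finite cyclic group or the whole circle. For any primary fields $F,G$, the phase $\zeta_F\zeta_G$ has approximate eigenvectors in $\mathcal H_{GF}$.}

\medskip\noindent\textit{Proof.} Let $\zeta_1,\zeta_2$ be in the spectrum. By (Z1) each has even or odd approximate eigenvectors. By the Reeh--Schlieder theorem these can be chosen as unit vectors $X\Omega$ and $Y\Omega$ with $Y\prec X$. Lemma 3 then shows that $\zeta_1\zeta_2$ is in the spectrum. A nonempty closed subsemigroup of the circle is a subgroup. The last claim is (\ref{xi}). $\square$

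\medskip
To decide between the two alternatives we turn to the 4-point function of a Hermitian scalar primary $\phi$ of dimension $\Delta\geq1$. We make the standard bootstrap assumptions, as in \cite{PQR,vR}. For $0<z,\bar z<1$ the reduced 4-point function has a convergent expansion and obeys crossing symmetry:
\begin{equation}
\mathcal G(z,\bar z)=1+\sum_ia_i\,g_i(z,\bar z)=\Big[\frac{z\bar z}{(1-z)(1-\bar z)}\Big]^{\Delta}\mathcal G(1-z,1-\bar z). \label{cross}
\end{equation}
Here $a_i>0$, and only finitely many primaries $i$ lie below any given dimension.

For a primary of twist $2h_i$ and spin $\ell_i$ put $\bar h_i=h_i+\ell_i$. Unitarity gives $h_i\geq1$ for $\ell_i>0$, with equality for conserved currents, and $h_i>1/2$ for exchanged scalars. With $k_p(x)=x^p\,{}_2F_1(p,p;2p;x)$, the blocks are \cite{DO}
\begin{align}
g_i&=\frac{z\bar z}{\bar z-z}\big[k_{h_i-1}(z)k_{\bar h_i}(\bar z)-k_{\bar h_i}(z)k_{h_i-1}(\bar z)\big]\notag\\
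&=\sum_{m\geq0}z^{h_i+m}g_{i,m}(\bar z). \label{block}
\end{align}
We have $g_{i,0}=k_{\bar h_i}$, and $g_{i,m}\geq0$ by reflection positivity (see \cite[Sec.~2]{vR}). Define the half anomalous dimensions and the positive weights
\[
t_i=h_i-\Delta,\qquad p_i(w)=a_i\,w^{\Delta}\,k_{\bar h_i}(1-w).
\]

\noindent\textbf{Theorem 4.} \textit{Suppose the least twist $2s_1$ in (\ref{cross}) is isolated and is carried by finitely many primaries. Let $s_2\in(s_1,s_1+1]$ be the infimum of the exponents $h_i+m$ which exceed $s_1$, and put}
\[
b=\sum_{h_i=s_1}a_i\,\frac{\Gamma(2\bar h_i)}{\Gamma(\bar h_i)^2}>0.
\]
\textit{Then for every $\sigma\in(s_1,s_2)$, as $w\downarrow0$, the sums over the primaries with $|t_i|<1/2$ satisfy}
\begin{equation}
\sum p_i\to1,\qquad\sum t_i\,p_i=-b\,w^{s_1}+O(w^\sigma),\qquad\sum t_i^2\,p_i=O(w^\sigma). \label{mom}
\end{equation}
\textit{In particular there is a sequence of primaries whose twists increase strictly to $2\Delta$.}

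\medskip\noindent\textit{Proof.} Put $W_0(w)=w^\Delta(1-w)^{-\Delta}$ and
\[
W(z,w)=W_0(w)\,\mathcal G(z,1-w)=\sum_sz^s\,W_s(w),\qquad W_s\geq0,
\]
where $s$ runs over $0$ and the numbers $h_i+m$. Crossing says $W(z,w)=W(w,z)$. For $z,w\leq1/2$, positivity and this symmetry give
\[
\sum_{s\geq s_2}w^sW_s(z)\leq(2w)^{s_2}W(z,\tfrac12)\leq(2w)^{s_2}W(\tfrac12,\tfrac12).
\]
Therefore, uniformly in $z\leq1/2$,
\begin{equation}
W(z,w)=W_0(z)+w^{s_1}W_{s_1}(z)+O(w^{s_2}). \label{lc}
\end{equation}
The function $W_{s_1}(z)$ is $W_0(z)$ times a finite sum of terms $a_ik_{\bar h_i}(1-z)$. The expansion of ${}_2F_1$ at argument 1 gives
\[
W_{s_1}(z)=z^\Delta\big(v_1(z)\log z+v_0(z)\big),\qquad v_1(0)=-b,
\]
with $v_0,v_1$ holomorphic in the unit disc.

\textit{Step 1: removing the higher powers of $z$.} Fix $\nu>0$ with $\nu(\Delta+2)<s_2-\sigma$, and an integer $L>s_2/\nu$. For $j=0,1,2$ define
\[
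\psi_j(t)=\Big(\frac{1-2^{-t}}{\log2}\Big)^{j}\ \prod_{m=1}^{L-1}\Big(\frac{2^{-t}-2^{-m}}{1-2^{-m}}\Big)^2 .
\]
These functions are bounded for $t\geq-\Delta$ and have double zeros at $t=1,\dots,L-1$. Moreover $\psi_2\geq0$, and $\psi_j(t)=t^j+O(t^{j+1})$ near $t=0$.

Each $\psi_j$ is a polynomial in $2^{-t}$. Let $D_j$ be the same polynomial in the dilation $(Sv)(z)=2^\Delta v(z/2)$. Then
\[
D_jz^{\Delta+t}=\psi_j(t)z^{\Delta+t},\qquad D_j(z^{\Delta+t}\log z)=z^{\Delta+t}\big(\psi_j(t)\log z+\psi_j'(t)\big).
\]
Apply $z^{-\Delta}D_j$ to (\ref{lc}) and write $t=s-\Delta$. This gives
\begin{align*}
M_j:=\sum_s\psi_j(t)z^tW_s(w)={}&\psi_j(0)+w^{s_1}\big[\psi_j(0)(v_0(0)-b\log z)-b\,\psi_j'(0)\big]\\
&+O\big(z^L|\log z|+z^{-\Delta}w^{s_2}\big).
\end{align*}
Now set $z=w^\nu$.\footnote{Correlated limits of the two cross ratios are also the basis of \cite{PQR}.} The error becomes $O(z^2w^\sigma)$, and
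\[
M_0\to1,\qquad M_1=-b\,w^{s_1}+O(w^\sigma),\qquad M_2=O(z^2w^\sigma).
\]

\textit{Step 2: localizing in $t$.} All terms of $M_2$ are nonnegative, so $M_2$ bounds each of its partial sums. For $|t|\geq1/2$ we have $|\psi_0|,|\psi_1|\leq C\psi_2$. These terms therefore contribute only $O(w^\sigma)$ to $M_0$ and $M_1$. For $-\Delta\leq t\leq-1/2$ we have $\psi_2(t)z^t\geq1/C$, so
\begin{equation}
\sum_{t\leq-1/2}W_s(w)=O(w^\sigma). \label{low}
\end{equation}
Let $\sum'$ run over $|t|<1/2$. There $t^2\leq Cz^{-1/2}\psi_2(t)z^t$, so $\sum't^2W_s=O(z^{3/2}w^\sigma)$. In the same range Taylor's theorem gives
\[
\psi_1(t)z^t=t+O(t^2/z),\qquad\psi_0(t)z^t=1+(\psi_0'(0)+\log z)\,t+O(t^2/z).
\]
The first formula yields $\sum'tW_s=-b\,w^{s_1}+O(w^\sigma)$. The second then yields $\sum'W_s\to1$. This proves (\ref{mom}) with the weights $W_s$, which still include descendants.

\textit{Step 3: discarding descendants.} We claim that $g_{i,m}(\bar z)\leq Ck_{\bar h_i}(\bar z)$ for $\bar z\geq1/2$ and $h_i+m\leq\Delta+1$, with $C$ independent of $i$. For $h_i\geq1$, expand the prefactor in (\ref{block}) as $z/(1-z/\bar z)$. The second term then has nonpositive coefficients. In the first term, the $q$-th Taylor coefficient of $z^{1-h_i}k_{h_i-1}(z)$ lies between $0$ and $(h_i-1)_q/q!$, which gives the claim. The case $h_i<1$ concerns finitely many scalars. For them $g_{i,m}$ grows at most like $|\log(1-\bar z)|$, and $k_{\bar h_i}$ is positive and grows exactly like this logarithm.

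A term with $m\geq1$ and $|t|<1/2$ comes from a primary with $t_i<-1/2$, and each primary gives at most one such term. By the claim and (\ref{low}), their total weight is $O(w^\sigma)$. The terms with $m=0$ are $(1-w)^{-\Delta}p_i(w)$. Since $\sigma<s_1+1$, this proves (\ref{mom}).

Finally, suppose that no $t_i$ lies in some interval $(-\rho,0)$. Then $t_i+t_i^2/\rho\geq0$ for all $i$. This contradicts (\ref{mom}) for small $w$. $\square$

\medskip
The weights $p_i$ probe spins of order $w^{-1/2}$. The middle formula in (\ref{mom}) is the averaged form of the prediction $t\sim-b\,\Gamma(\Delta)^2\,\Gamma(\Delta-s_1)^{-2}\,\ell^{-2s_1}$ of \cite{FKPS,KZ}. The formula and the role of the logarithm are theirs. Our contribution is the proof, which assumes nothing about Regge trajectories or expansions in $1/\ell$.

\medskip\noindent\textbf{Corollary 2.} \textit{Suppose that the expansion (\ref{cross}) of some scalar $\phi$ contains the stress tensor and only finitely many conserved currents. Then $Z$ has infinitely many distinct eigenvalues in $\mathcal H_{\phi\phi}$, and the spectrum of $Z$ is the whole circle. The scale dimensions of the theory are dense modulo 1.}

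\medskip\noindent\textit{Proof.} Suppose that the phases $e^{2\pi ih_i}$ take finitely many values. Then the twists have no accumulation point, so the least twist is attained and isolated. It is at most 2, because the stress tensor occurs. The primaries of twist at most 2 are conserved currents or scalars of dimension at most 2, so they are finite in number. Theorem 4 therefore applies and produces an accumulation point, which is a contradiction.

The spectrum of $Z$ is thus infinite, and by Theorem 3 it is the circle. The same holds for $Z^2=e^{2\pi iH}$. $\square$

\section{Structural Consequences and Open Problems}

The paper \cite{S1} closes with the expectation that every structure derived from the principles of local quantum physics is realized in a model. Our results do not conflict with this, since (\ref{E}) was inferred from an analogy with chiral theories. They show where the analogy ends. In $d=2$ the exponentials of a massless boson commute at spacelike distances and exchange with a nontrivial phase at timelike distances, so Theorem 1 is false there. Its proof fails at Lemma 1, because chiral observables are invariant under one lightlike translation and can remember the departed charge. The restriction $d\geq3$ is therefore sharp.

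A charge at lightlike infinity in $d\geq3$ leaves behind only its central phase. Hence these phases multiply, and hence only one exchange relation can hold. The resulting picture differs from that of rational chiral theories, where finitely many sectors give finitely many dimensions modulo 1. The absence of an infinite tower of conserved currents is the usual criterion for interaction \cite{MZ}. Under that condition Corollary 2 shows that no common denominator for the dimensions exists, and that two scalar fields already fuse into infinitely many central sectors.

Three limitations should be stated. First, Theorems 1 and 2 concern relations in which the same field $F$ appears on both sides, as in \cite{S1}. One could also allow $R$-matrices which mix different fields or carry multiplicity labels. Corollary 2 excludes these in the interacting case when $\phi\times\phi$ has finitely many channels, each with a definite central phase. We have not excluded such generalizations with infinitely many channels. Second, Theorem 4 controls averages over spin and says nothing about each individual operator. Third, none of our results constructs an interacting model. They show that such a construction cannot start from the exchange algebra (\ref{E}).

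\begin{thebibliography}{99}
\bibitem{S1} B. Schroer, \textit{Braided structure in 4-dimensional conformal quantum field theory}, arXiv preprint (December 2000).
\bibitem{S2} B. Schroer, \textit{Anomalous scale dimensions from timelike braiding}, hep-th/0005134.
\bibitem{S3} B. Schroer, \textit{Space- and time-like superselection rules in conformal quantum field theory}, hep-th/0010290.
\bibitem{S4} B. Schroer, \textit{The foundational origin of integrability in quantum field theory}, arXiv:1109.1212.
\bibitem{LM} M. L\"uscher and G. Mack, Commun. Math. Phys. 41 (1975) 203.
\bibitem{SS} B. Schroer and J. A. Swieca, Phys. Rev. D 10 (1974) 480.
\bibitem{FRS} K. Fredenhagen, K.-H. Rehren and B. Schroer, Commun. Math. Phys. 125 (1989) 201.
\bibitem{BGM} P. Bellingeri, J. Guaschi and S. Makri, \textit{Unrestricted virtual braids and crystallographic braid groups}, arXiv:2202.13792.
\bibitem{AM} L. F. Alday and J. Maldacena, \textit{Comments on operators with large spin}, arXiv:0708.0672.
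\bibitem{FKPS} A. L. Fitzpatrick, J. Kaplan, D. Poland and D. Simmons-Duffin, \textit{The analytic bootstrap and AdS superhorizon locality}, arXiv:1212.3616.
\bibitem{KZ} Z. Komargodski and A. Zhiboedov, \textit{Convexity and liberation at large spin}, arXiv:1212.4103.
\bibitem{PR} S. Pal and G. Rogelberg, \textit{Liberation in the heavy limit}, arXiv:2611.11594.
\bibitem{PQR} S. Pal, J. Qiao and S. Rychkov, \textit{Twist accumulation in conformal field theory. A rigorous approach to the lightcone bootstrap}, arXiv:2212.04893.
\bibitem{vR} B. C. van Rees, \textit{Theorems for the lightcone bootstrap}, arXiv:2412.06907.
\bibitem{DHR} S. Doplicher, R. Haag and J. E. Roberts, Commun. Math. Phys. 23 (1971) 199.
\bibitem{SW} R. F. Streater and A. S. Wightman, \textit{PCT, Spin and Statistics, and All That}, Benjamin, 1964.
\bibitem{Mai} D. Maison, Commun. Math. Phys. 10 (1968) 48.
\bibitem{Dri} W. Driessler, Acta Phys. Austriaca 46 (1977) 63.
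\bibitem{Mack} G. Mack, Commun. Math. Phys. 55 (1977) 1.
\bibitem{KSD} P. Kravchuk and D. Simmons-Duffin, \textit{Light-ray operators in conformal field theory}, arXiv:1805.00098.
\bibitem{NT} N. M. Nikolov and I. T. Todorov, Commun. Math. Phys. 218 (2001) 417.
\bibitem{Bo} H.-J. Borchers, Commun. Math. Phys. 1 (1965) 281.
\bibitem{DO} F. A. Dolan and H. Osborn, \textit{Conformal four point functions and the operator product expansion}, hep-th/0011040.
\bibitem{MZ} J. Maldacena and A. Zhiboedov, \textit{Constraining conformal field theories with a higher spin symmetry}, arXiv:1112.1016.
\end{thebibliography}

\end{document}
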